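\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\Ly{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Supercritical wave equations with nonlinear damping]{Global well-posedness for supercritical wave equations with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional wave equations modelled on $\Dt^2u+\gamma|\Dt u|^{m-1}\Dt u-\Delta u\pm|u|^{p-1}u=0$, with no upper bound on $p$. For data of any size in $H^2\times H^1$ we prove that a strong solution exists for all time and is the only finite-energy solution. This holds for either sign if $m\ge p$, which is optimal, and for the defocusing sign if $m>2p/(p+1)$. In particular, quadratic friction rules out blow-up for every supercritical defocusing power. The proof rests on a Lyapunov functional obtained by applying a nonlinear multiplier to the equation for the velocity.
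\end{abstract}

\subjclass[2020]{35L71, 35B45, 35A02}
\keywords{nonlinear damping, supercritical wave equation, Lyapunov functional, strong solutions, unconditional uniqueness}
\maketitle

\section{Introduction}
We are concerned with large solutions of the problem
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma g(\Dt u)-\Delta u+f(u)=0,\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\quad (u,\Dt u)|_{t=0}=\xi_0=(u_0,u_1),
\end{cases}
\end{equation}
where $\gamma>0$ and $\Omega\subset\R^3$ is a smooth bounded domain. The whole space is treated in Section \ref{s.inf}. The functions $g\in C^1(\R)$ and $f\in C^2(\R)$ vanish at zero and satisfy
\begin{gather}
\max\{0,\,a|s|^{m-1}-K\}\le g'(s)\le K(1+|s|^{m-1}),\label{g}\\
|f''(s)|\le K(1+|s|^{p-2}),\label{f}
\end{gather}
with $a,K>0$, $m>1$ and $p\ge3$. We work in one of two regimes:
\begin{itemize}
\item[(I)] $m\ge p$, with no sign condition on $f$;
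\item[(II)] $f'(s)\ge a|s|^{p-1}-K$, and either $m>\frac{2p}{p+1}$, or $m=\frac{2p}{p+1}$ and $\gamma\ge\gamma_0$.
\end{itemize}
The constant $\gamma_0\ge1$ depends only on $f$ and $g$ and is fixed in Section \ref{s.strong}.

The term $g(\Dt u)$ describes friction, and $g(s)=|s|s$ is the usual law of drag in a fluid. Unlike viscous or fractional damping, it preserves the finite speed of propagation. For $p>5$ the energy is supercritical, and the question is whether friction can nevertheless keep solutions regular and unique. In the case of pure powers the rescaling $u\mapsto\lambda^{2/(p-1)}u(\lambda t,\lambda x)$ multiplies $\gamma$ by $\lambda^{(2p-m(p+1))/(p-1)}$. Thus $m\ge\frac{2p}{p+1}$ is exactly the range in which the damping does not vanish at small scales.

We first recall what is known. Without damping, the defocusing equation is globally well-posed for $p\le5$, see \cite{Gr,BLP} and the references there. No comparable theory is available for $p>5$. In high dimensions, real-valued supercritical solutions that blow up have recently been constructed \cite{CIP}; see also \cite{SWZ}.

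For $f=0$, Lions and Strauss \cite{LS} obtained global weak and strong solutions for every $m$. Georgiev and Todorova \cite{GT} studied the source $f(s)=-|s|^{p-1}s$ with $p\le3$. They proved global existence for $p\le m$ and blow-up for $p>m$. The non-existence part needs no upper bound on $p$ \cite{LeS}, but the well-posedness part has been harder to extend. Serrin, Todorova and Vitillaro \cite{STV} constructed weak solutions for supercritical sources, without uniqueness. Bociu and Lasiecka \cite{BL1,BL2} developed a well-posedness theory under the condition $p\frac{m+1}{m}<6$. Guo \cite{Guo} reached exponents $p\ge6$ on the torus, assuming $p\le\min\{m,\frac23m+\frac53\}$. For dissipative nonlinearities of at most quintic growth, well-posedness and attractors were obtained in wider ranges of $m$ in \cite{LMHZ,LMZ}. To our knowledge, for $p\ge6$ neither uniqueness nor global existence of large strong solutions was known unless $m\ge(3p-5)/2$, whatever the sign of $f$.

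Our purpose is to remove these restrictions. We prove that in both regimes every $\xi_0\in(H^2\cap H^1_0)\times H^1_0$ generates a global solution that stays in this space (Theorem \ref{th.strong}), and that no other finite-energy solution has the same data (Theorem \ref{th.uniq}). So the Georgiev--Todorova dichotomy holds for strong solutions with arbitrarily large $p$. In the defocusing case a single damping with $m\ge2$ works for all $p$. For data of merely finite energy, which the works above cover in their ranges of exponents, we obtain well-posedness only on a dense $G_\delta$ set. We do not study regularity beyond $H^2\times H^1$.

The main idea comes from Savostianov's work \cite{S} on the quintic wave equation with linear fractional damping. There the equation is multiplied by a truncation of $u^3$. The Laplacian then yields an $L^4_tL^{12}_x$ bound, while the error produced by $\Dt^2u$ is controlled by the dissipation. Power multipliers have since been used with nonlinear damping in \cite{LMHZ}.

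We use this idea twice. First we apply it to the equation for the \emph{velocity} $v=\Dt u$, with the multiplier $g(v)$. The error produced by $\Dt^2v$ is then cancelled exactly by the dissipation. We gain a bound for $v$ in $L^{m+1}_tL^{3(m+1)}_x$ and, in the defocusing case, a positive term $f'(u)g(v)v$ that opposes the supercritical one. What remains is absorbed by means of a scale-invariant bound for the local energy. Secondly, we multiply \eqref{eq} by a truncation of $|u|^{p/m}\sgn u$. This gives extra integrability of every energy solution and makes the uniqueness unconditional.

Section \ref{s.pre} fixes the notions of solution and states two auxiliary lemmas. The local energy bound is derived in Section \ref{s.w}. Section \ref{s.model} presents the Lyapunov functional in the simplest situation, and Section \ref{s.strong} uses it to construct global strong solutions. Energy solutions are studied in Section \ref{s.en} and uniqueness in Section \ref{s.u}. Section \ref{s.inf} deals with infinite-energy data in $\R^3$. Two approximation arguments are postponed to the Appendix.

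\section{Energy spaces and solutions}\label{s.pre}
Condition \eqref{f} persists when $p$ is increased. We therefore take $p=m$ in regime (I), and we may assume $m<p$ in regime (II). By moving $\gamma$ into $g$ we also take $\gamma=1$, except at the endpoint $m=\frac{2p}{p+1}$, where $\gamma\ge1$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$. We put $\Omega_T=(0,T)\times\Omega$, $v=\Dt u$, $\xi_u=(u,\Dt u)$ and
\[
\E=\big(H^1_0(\Omega)\cap L^{p+1}(\Omega)\big)\times L^2(\Omega),\qquad
\E^1=\big(H^2(\Omega)\cap H^1_0(\Omega)\big)\times H^1_0(\Omega).
\]
Up to the end of Section \ref{s.strong}, the positive constants $c$, $C$, $C_i$ depend only on $f$ and $g$. The letter $Q$ denotes constants that may also depend on $\gamma$, $\Omega$ and an upper bound for $\|\xi_0\|_{\E^1}$, but not on time.

Let $F(s)=\int_0^sf$ and $G(s)=\int_0^s\sqrt{g'}$. By \eqref{g} and the Cauchy--Schwarz inequality,
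\begin{equation}\label{G}
c|s|^{m+1}-C\le G(s)^2\le g(s)s,\qquad |g(s)|\le C(1+|s|^m).
\end{equation}
In regime (II) both $f(s)s$ and $F(s)$ lie between $c|s|^{p+1}-C$ and $C(1+|s|^{p+1})$. The energy is
\[
E(\xi_u)=\tfrac12\|v\|^2+\tfrac12\|\nabla u\|^2+(F(u),1).
\]

\begin{Def}
A function $u$ is an \emph{energy solution} on $[0,T]$ if $\xi_u\in L^\infty(0,T;\E)$, $\Dt u\in L^{m+1}(\Omega_T)$, and the equation holds in the sense of distributions. It is a \emph{strong solution} if, in addition, $\xi_u\in L^\infty(0,T;\E^1)$.
\end{Def}

No energy inequality is assumed. The equation shows that $\xi_u$ is weakly continuous in $\E$, respectively $\E^1$, which gives a meaning to the initial condition. Raising $p$ to $m$ in regime (I) excludes no solution with $u_0\in L^{m+1}$, because $\Dt u\in L^{m+1}(\Omega_T)$.

A strong solution is continuous on $[0,T]\times\overline\Omega$ by interpolation. It satisfies the equation almost everywhere, with $\Dt v\in L^{(m+1)/m}(\Omega_T)$, so the equation may be multiplied by $v$ times any bounded function.

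The following lemma is essentially classical \cite{Strauss}. A proof is given in the Appendix.

\begin{lemma}\label{l.test}
Let $2\le q<\infty$, $\xi_w\in L^\infty(0,T;H^1_0\times L^2)$ and $\Dt^2w-\Delta w=R\in L^{q/(q-1)}(\Omega_T)$. If $\zeta\in L^\infty(0,T;H^1_0)\cap L^q(\Omega_T)$ and $\Dt\zeta\in L^2(\Omega_T)$, then for all $t\in[0,T]$
\begin{equation}\label{test}
(\Dt w,\zeta)\Big|_0^t+\int_0^t\big[(\nabla w,\nabla\zeta)-(\Dt w,\Dt\zeta)\big]d\tau=\int_0^t(R,\zeta)\,d\tau.
\end{equation}
If moreover $\Dt w\in L^q(\Omega_T)$, then
\begin{equation}\label{enid}
\tfrac12\big(\|\Dt w\|^2+\|\nabla w\|^2\big)\Big|_0^t=\int_0^t(R,\Dt w)\,d\tau.
\end{equation}
\end{lemma}

We also need the Fefferman--Phong inequality \cite{Fe,CF}. It states that for $1<s\le\frac32$, $W\ge0$ and $z\in H^1(\R^3)$,
\begin{equation}\label{FP}
\int_{\R^3}Wz^2\,dx\le C_s\sup_{x_0,\,r}\ r^2\Big(r^{-3}\int_{B_r(x_0)}W^s\,dx\Big)^{1/s}\int_{\R^3}|\nabla z|^2\,dx.
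\end{equation}
From now on
\[
\kappa=\frac{p-1}{p+1},\qquad \mu=3-\frac2\kappa=\frac{p-5}{p-1}<1.
\]

\begin{lemma}\label{l.form}
Let $e\ge0$ satisfy $\int_{B_r(x_0)}e\,dx\le Mr^\mu$ for all $x_0\in\R^3$ and $0<r\le\rho$. Then
\[
\int_{\R^3}e^\kappa z^2\,dx\le CM^\kappa\int_{\R^3}\big(|\nabla z|^2+\rho^{-2}z^2\big)dx,\qquad z\in H^1(\R^3).
\]
\end{lemma}
\begin{proof}
Take $s=\min\{\frac32,\frac1\kappa\}$ and $W=e^\kappa\mathbf 1_B$, where $B$ is a ball of radius $\rho$. For $r\le\rho$, H\"older's inequality bounds the expression under the supremum in \eqref{FP} by $Cr^2(Mr^{\mu-3})^\kappa=CM^\kappa$. The same bound holds for $r>\rho$, since $W$ is supported in $B$ and $2-3/s\le0$.

Choose smooth functions $\chi_j$ supported in balls of radius $\rho$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C\rho^{-2}$. Apply \eqref{FP} to each $\chi_jz$ and sum, using $\sum|\nabla(\chi_jz)|^2=|\nabla z|^2+z^2\sum|\nabla\chi_j|^2$.
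\end{proof}

\section{Weighted energy estimates}\label{s.w}
Let $e_u=v^2+|\nabla u|^2+|u|^{p+1}$, extended by zero outside $\Omega$. For $p>5$ the total energy does not control any scale-invariant quantity at small scales. We show here that superlinear damping does. The weights are those commonly used for infinite-energy solutions, as in \cite{S}, but we use them at scales tending to zero. Related universal bounds for the total energy can be found in \cite{GGH}.

\begin{prop}\label{p.local}
Let $u$ be a strong solution on $[0,T]$, let $x_0\in\R^3$ and $0<r\le\gamma^{-1/2}$. Then
\begin{align}
\int_{B_r(x_0)}e_u(t)\,dx&\le C_0\,t\,r^\mu+Qr^2,&&t\le\min\{1,T\},&&\text{in regime {\rm(I)}},\label{locI}\\
\int_{B_r(x_0)}e_u(t)\,dx&\le C_0\,r^\mu+Qr^2,&&t\le T,&&\text{in regime {\rm(II)}}.\label{locII}
\end{align}
Moreover,
\begin{equation}\label{energy}
\sup_{t\le T}\|\xi_u(t)\|_\E+\int_0^T(g(v),v)\,dt
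\end{equation}
is bounded in terms of $\|\xi_0\|_\E$, $\Omega$ and $T$, and independently of $T$ in regime {\rm(II)}. At the endpoint only $\gamma\ge1$ is needed here.
\end{prop}
\begin{proof}
Put $\phi(x)=\exp(-|x-x_0|/r)$ and $A=r^{-2/(p-1)}\ge1$. Integrals are taken over $\Omega$. We have
\[
|\nabla\phi|\le\phi/r,\qquad A^{p-1}=r^{-2},\qquad \int\phi A^{p+1}\le Cr^\mu,\qquad
\int\phi\,e_u(0)\le\|\phi\|_{L^{3/2}}\|e_u(0)\|_{L^3}\le Qr^2.
\]
It suffices to estimate $\int\phi\,e_u(t)$.

\emph{Regime} (I). Here $m=p$ and $\gamma=1$. We multiply the equation by $2\phi v$ and use $2r^{-1}|v||\nabla u|\le|\nabla u|^2+A^{p-1}v^2$. By Young's inequality,
\[
\frac d{dt}\int\phi\,e_u\le\int\phi\Big(-c|v|^{p+1}+C+C(1+|u|^p)|v|+|\nabla u|^2+A^{p-1}v^2\Big)\le C\int\phi\,e_u+Cr^\mu.
\]
Gronwall's lemma gives \eqref{locI}. The same computation with $\phi\equiv1$, keeping half of the damping term, bounds \eqref{energy}.

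\emph{Regime} (II). The bound for \eqref{energy} follows from $\frac d{dt}E(\xi_u)=-\gamma(g(v),v)$. Put $V=(A^p/\gamma)^{1/m}$ and $\delta=V/A$. Then $V\ge1$, because $A^p\ge r^{-2}\ge\gamma$. The assumptions $m\ge\frac{2p}{p+1}$ and $\gamma\ge1$ give $\delta\le A^{p/m-1}\le A^{(p-1)/2}=1/r$. Hence
\begin{equation}\label{par}
\delta\le\frac1{\delta r^2}=\gamma V^{m-1},\qquad \gamma\delta^m=A^{p-m},\qquad \gamma\le\gamma V^{m+1}=\delta A^{p+1}.
\end{equation}
Let $\Lambda=\int\phi\big(\frac12v^2+\frac12|\nabla u|^2+F(u)+\delta uv\big)$. Multiplication of the equation by $\phi(v+\delta u)$ gives
\[
\Lambda'+\int\phi\big(\gamma g(v)v+\delta|\nabla u|^2+\delta f(u)u\big)
=\int\phi\big(\delta v^2-\delta\gamma g(v)u\big)-\int(v+\delta u)\nabla\phi\cdot\nabla u.
\]
By \eqref{par} and Young's inequality, for every $\eb>0$,
\begin{align*}
\delta v^2+r^{-1}|v+\delta u||\nabla u|&\le\tfrac\delta2|\nabla u|^2+2\gamma V^{m-1}v^2+\delta A^{p-1}u^2,\\
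2\gamma V^{m-1}v^2&\le\eb\gamma|v|^{m+1}+C_\eb\delta A^{p+1},\\
\delta\gamma|g(v)u|&\le\eb\gamma(1+|v|^{m+1})+C_\eb\delta A^{p-m}|u|^{m+1},\\
A^{p-1}u^2+C_\eb A^{p-m}|u|^{m+1}&\le\eb|u|^{p+1}+C'_\eb A^{p+1}.
\end{align*}
The last line uses $m<p$. We fix $\eb$ small and use the last relation in \eqref{par} for the additive constants. This yields
\[
\Lambda'+c\int\phi\big(\gamma|v|^{m+1}+\delta|\nabla u|^2+\delta|u|^{p+1}\big)\le C\delta r^\mu.
\]
Next, $\delta v^2\le\gamma V^{m-1}v^2\le\gamma|v|^{m+1}+\delta A^{p+1}$. Also $\delta|uv|\le\frac14v^2+A^{p-1}u^2$, so that
\[
c\int\phi\,e_u-Cr^\mu\le\Lambda\le C\int\phi\,e_u+Cr^\mu.
\]
Therefore $\Lambda'+c\delta\Lambda\le C\delta r^\mu$. It follows that $\Lambda(t)\le\max\{\Lambda(0),Cr^\mu\}$, which proves \eqref{locII}.
\end{proof}

\section{The Lyapunov functional: quadratic damping}\label{s.model}
We explain the mechanism by a formal computation, whose rigorous form is Proposition \ref{p.lyap} below. The velocity solves
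\[
\Dt^2v+\gamma g'(v)\Dt v-\Delta v+f'(u)v=0.
\]
The usual multiplier $\Dt v$ produces the dissipation $\gamma g'(v)(\Dt v)^2$ and the supercritical term $\frac12f''(u)v^3$. Following the idea of \cite{S}, we add the nonlinear multiplier $\gamma g(v)$. Its product with $\Dt^2v$ is a time derivative minus $\gamma g'(v)(\Dt v)^2$, and this error cancels against the dissipation. Since $\Dt v+\gamma g(v)=\Delta u-f(u)$, we arrive at
\[
\frac d{dt}\Ly(\xi_u)+\gamma\|\nabla G(v)\|^2=\int_\Omega P(u,v)\,dx,
\]
where
\begin{align}
\Ly(\xi_u)&=\tfrac12\|\Delta u-f(u)\|^2+\tfrac12\|\nabla v\|^2+\tfrac12(f'(u),v^2),\label{L}\\
P(u,v)&=\tfrac12f''(u)v^3-\gamma f'(u)g(v)v.\label{P}
\end{align}
Now let $\gamma=1$, $g(s)=|s|s$ and $f(s)=|s|^{p-1}s$. Then
\[
P(u,v)\le\Big(\tfrac{p(p-1)}2|u|^{p-2}-p|u|^{p-1}\Big)|v|^3\le C|v|^3,
\qquad\frac d{dt}E(\xi_u)=-\|v\|^3_{L^3}.
\]
Thus $\Ly+CE$ is non-increasing, however large $p$ is, and it controls the norm of $\E^1$.

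The next statement is proved in the Appendix.

\begin{prop}\label{p.lyap}
Let $g$ satisfy \eqref{g}, and let $f\in C^2(\R)$ be compactly supported with $f(0)=0$. For all $\xi_0\in\E^1$ and $T>0$, problem \eqref{eq} has a strong solution on $[0,T]$ such that $G(v)\in L^2(0,T;H^1_0)$ and
\begin{equation}\label{lyap}
\Ly(\xi_u(t))+\gamma\int_0^t\|\nabla G(v)\|^2d\tau\le\Ly(\xi_0)+\int_0^t\!\!\int_\Omega P(u,v)\,dx\,d\tau,\qquad t\in[0,T].
\end{equation}
\end{prop}

\section{Global strong solutions: the general case}\label{s.strong}
When $m<2$, or when $f$ has the wrong sign, $P$ is no longer dominated by the energy dissipation. We absorb it into $\|\nabla G(v)\|^2$ with the help of Section \ref{s.w}.

\begin{theorem}\label{th.strong}
Assume \eqref{g}, \eqref{f}, and {\rm(I)} or {\rm(II)}. For all $\xi_0\in\E^1$ and $T>0$, problem \eqref{eq} has a strong solution on $[0,T]$ with
\begin{equation}\label{str}
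\Dt u\in L^{m+1}\big(0,T;L^{3(m+1)}(\Omega)\big).
\end{equation}
In regime {\rm(II)} it satisfies
\begin{equation}\label{main}
\|\xi_u(t)\|^2_{\E^1}+\int_0^t\|\nabla G(\Dt u)\|^2d\tau\le Q(1+t),
\end{equation}
and the factor $1+t$ can be omitted if $g'(s)\ge a|s|$ for $|s|\le1$.
\end{theorem}
\begin{proof}
In regime (I) we first take $T=T_0$, where $T_0\in(0,1]$ will depend only on $f$, $g$ and $\Omega$. In regime (II), $T$ is arbitrary.

Let $N>\|u_0\|_{L^\infty}$. Apply Proposition \ref{p.lyap} with a compactly supported $C^2$ function equal to $f$ on $[-N,N]$. Let $[0,T_N]$ be the largest subinterval of $[0,T]$ starting at $0$ on which the resulting solution satisfies $|u|\le N$. On this interval $u$ solves \eqref{eq}, and both \eqref{lyap} and Proposition \ref{p.local} hold with the original $f$. We claim that for almost all $t\le T_N$, with $Q$ independent of $N$,
\begin{gather}
\int_\Omega P(u,v)\,dx\le\frac\gamma2\|\nabla G(v)\|^2+Q\,(g(v),v)+Q,\label{c1}\\
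(f'(u),v^2)\ge-\tfrac12\|\nabla v\|^2-Q,\qquad (f'(u),|\nabla u|^2)\ge-\tfrac12\|\Delta u\|^2-Q.\label{c2}
\end{gather}

\emph{Step 1: regime} (II). Here \eqref{c2} follows from $f'\ge-K$ and the bound for \eqref{energy}. Put
\[
\theta=(p-1)(2-m)_+.
\]
Then $\theta\le2\kappa$, with equality only at the endpoint $m=\frac{2p}{p+1}$. Since $\gamma\ge1$, \eqref{G} gives
\[
-\gamma f'(u)g(v)v\le-a|u|^{p-1}G(v)^2+K\gamma g(v)v.
\]
Fix $s_0\ge1$ such that $G(s)^2\ge c|s|^{m+1}$ for $|s|\ge s_0$. Where $|v|\ge s_0$, Young's inequality yields
\[
\tfrac12|f''(u)||v|^3\le C(1+|u|^{p-2})|v|^{(2-m)_+}G(v)^2\le\big(a|u|^{p-1}+C_1|v|^\theta\big)G(v)^2.
\]
Where $|v|\le s_0$, the left-hand side is at most $C(1+|u|^{p+1})$. Hence
\begin{equation}\label{PII}
P(u,v)\le C_1|v|^\theta G(v)^2+C\gamma g(v)v+C(1+|u|^{p+1}).
\end{equation}

As $\mu<2$, there is $\rho\le\gamma^{-1/2}$, depending on the data, such that the right-hand side of \eqref{locII} is at most $2C_0r^\mu$ for $r\le\rho$. We have $|v|^{2\kappa}\le e_u^\kappa$, so Lemma \ref{l.form} gives
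\begin{equation}\label{formII}
\int_\Omega|v|^{2\kappa}z^2\,dx\le C_2\|\nabla z\|^2+Q\|z\|^2,\qquad z\in H^1_0(\Omega).
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $\gamma$, $\Omega$ or the data. We define
\[
\gamma_0=\max\{1,\,2C_1C_2\}.
\]
Then $C_1|v|^\theta\le\frac\gamma{2C_2}|v|^{2\kappa}+C$. This follows from $\gamma\ge\gamma_0$ if $\theta=2\kappa$, and from Young's inequality if $\theta<2\kappa$. Now \eqref{c1} follows from \eqref{PII}, from \eqref{formII} with $z=G(v)$, and from $\|G(v)\|^2\le(g(v),v)$.

If $g'(s)\ge a|s|$ for $|s|\le1$, then $|s|^3\le CG(s)^2$ for $|s|\le s_0$. So $\frac12|f''(u)||v|^3\le(a|u|^{p-1}+C)G(v)^2$ where $|v|\le s_0$. In this case the last terms of \eqref{PII} and \eqref{c1} are absent.

\emph{Step 2: regime} (I). By \eqref{locI}, the hypothesis of Lemma \ref{l.form} holds with $M=2C_0T_0$ and some $\rho$ depending on $T_0$ and the data. We use $|u|^{p-1}\le e_u^\kappa$ and an extension operator bounded in both $L^2$ and $H^1$. This gives
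\begin{equation}\label{formI}
\int_\Omega(1+|u|^{p-1})z^2\,dx\le C_\Omega T_0^\kappa\|\nabla z\|^2+Q_{T_0}\|z\|^2,\qquad z\in H^1(\Omega),
\end{equation}
where $C_\Omega$ does not depend on the data. Since $m\ge3$, conditions \eqref{f} and \eqref{G} imply
\[
|f'(u)|\le C(1+|u|^{p-1}),\qquad P(u,v)\le C(1+|u|^{p-1})\big(1+G(v)^2\big).
\]
Apply \eqref{formI} to $z=G(v)$, $z=v$ and $z=\partial_{x_i}u$, and recall that $\|u\|_{H^2}\le C_\Omega\|\Delta u\|$. We obtain \eqref{c1} and \eqref{c2} once $T_0=T_0(f,g,\Omega)$ is small enough.

\emph{Step 3: removing the truncation.} By \eqref{c2},
\[
(\Delta u-f(u),\Delta u)=\|\Delta u\|^2+(f'(u),|\nabla u|^2)\ge\tfrac12\|\Delta u\|^2-Q.
\]
Hence $\|\Delta u\|^2\le4\|\Delta u-f(u)\|^2+Q$. Together with the first inequality in \eqref{c2}, this gives $\|\xi_u\|_{\E^1}^2\le C_\Omega\Ly(\xi_u)+Q$.

We insert \eqref{c1} into \eqref{lyap} and use the bound for \eqref{energy}. By weak continuity, \eqref{main} then holds on all of $[0,T_N]$, in both regimes. The factor $1+t$ comes only from the last term of \eqref{c1}. In particular $\|u(t)\|_{L^\infty}^2\le Q(1+T)$ on $[0,T_N]$. If $N^2>Q(1+T)$, the continuity of $u$ forces $T_N=T$. Property \eqref{str} follows from \eqref{G} and $G(v)\in L^2(0,T;L^6)$.

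In regime (I) we have $\xi_u(T_0)\in\E^1$, and $T_0$ does not depend on the data. Finitely many repetitions of the construction therefore reach any given time.
\end{proof}

\begin{rem}
The condition $m\ge p$ in (I) is optimal. Let $f(s)=-|s|^{p-1}s$ and $g(s)=|s|^{m-1}s$ with $p>m$. Then no strong solution with $E(\xi_0)<0$ exists for all $t\ge0$ \cite{GT,LeS}. The exponent $\frac{2p}{p+1}$ in (II) is the one dictated by scaling, and it is known to be critical for the corresponding ordinary differential equation \cite{So}. We do not prove that blow-up occurs below it.
\end{rem}

\section{Extra regularity of energy solutions}\label{s.en}
In regime (II) the definition of an energy solution $U$ does not make $f(U)\Dt U$ integrable. A second nonlinear multiplier does. Fix $N_0\ge1$ such that $f'(s)\ge0$ and $f(s)\sgn s\ge c|s|^p$ for $|s|\ge N_0$. For a level $N\ge1$ put
\begin{equation}\label{J}
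\Sigma(t)=\{x:|U(t,x)|>N\},\qquad J(t)=\int_{\Sigma(t)}\big(|\Dt U|^2+|U|^{p+1}\big)dx.
\end{equation}

\begin{theorem}\label{th.extra}
In regime {\rm(II)}, every energy solution $U$ belongs to $L^{p(m+1)/m}(\Omega_T)$. For $N\ge N_0$ and $t\le T$,
\begin{equation}\label{extra}
\int_0^t\!\!\int_{\Sigma(\tau)}|U|^{p\frac{m+1}m}dx\,d\tau\le C\Big(\int_0^t\!\!\int_{\Sigma(\tau)}\big(1+|\Dt U|^{m+1}\big)dx\,d\tau+J(t)+J(0)\Big),
\end{equation}
where $C$ depends only on $f$, $g$, $\gamma$ and $N$.
\end{theorem}
\begin{proof}
Let $k=p/m$. For $n>N$ define the bounded, Lipschitz, non-decreasing function
\[
\psi_n(s)=\big(\min\{|s|,n\}^k-N^k\big)_+\sgn s.
\]
Formula \eqref{test} applies with $q=p+1$ and $\zeta=\psi_n(U)$. Dropping the non-negative term $\psi_n'(U)|\nabla U|^2$, we get
\begin{equation}\label{psi}
\int_0^t(f(U),\psi_n(U))\,d\tau\le\int_0^t\big[(\psi_n'(U),|\Dt U|^2)-\gamma(g(\Dt U),\psi_n(U))\big]d\tau-(\Dt U,\psi_n(U))\Big|_0^t.
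\end{equation}
All integrands vanish almost everywhere outside $\Sigma$. On $\Sigma$ put $y=\min\{|U|,n\}^k\ge1$. Each of the inequalities $1-\frac1k\le m-1$ and $2k\le p+1$ is equivalent to $m\ge\frac{2p}{p+1}$. Therefore, on $\Sigma$,
\[
f(U)\psi_n(U)\ge cy^m(y-N^k)\ge\tfrac c2y^{m+1}-C,\qquad
\psi_n'(U)\le ky^{m-1},\qquad |\psi_n(U)|\le y\le|U|^{\frac{p+1}2}.
\]
The last term of \eqref{psi} is thus at most $J(t)+J(0)$. By Young's inequality,
\[
ky^{m-1}|\Dt U|^2+\gamma|g(\Dt U)|\,y\le\tfrac c4y^{m+1}+C\big(1+|\Dt U|^{m+1}\big).
\]
Since $y$ is bounded, the term $\frac c4y^{m+1}$ can be moved to the left-hand side. Letting $n\to\infty$ gives \eqref{extra} by monotone convergence.
\end{proof}

\begin{cor}\label{c.en}
In both regimes, every energy solution satisfies $|U|^p\in L^{(m+1)/m}(\Omega_T)$ and
\begin{equation}\label{eneq}
E(\xi_U(t))+\gamma\int_0^t(g(\Dt U),\Dt U)\,d\tau=E(\xi_U(0)),\qquad t\in[0,T].
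\end{equation}
In regime {\rm(II)}, an energy solution on $[0,T]$ exists for all $\xi_0\in\E$ and $T>0$.
\end{cor}
\begin{proof}
The integrability is part of the definition when $p=m$, and is Theorem \ref{th.extra} otherwise. So \eqref{enid} applies with $q=m+1$. Moreover $\Dt F(U)=f(U)\Dt U\in L^1(\Omega_T)$ by the chain rule in $t$ for almost every $x$. This proves \eqref{eneq}.

For the existence, take strong solutions $u_j$ with $\xi_{u_j}(0)\to\xi_0$ in $\E$. The quantities \eqref{energy} are bounded uniformly in $j$. Hence $g(\Dt u_j)$ and, by \eqref{extra}, $f(u_j)$ are bounded in $L^{(m+1)/m}(\Omega_T)$. Along a subsequence, $u_j\to U$ in $C([0,T];L^2)$, $\xi_{u_j}(t)\rightharpoonup\xi_U(t)$ in $\E$ for each $t$, and $\Dt u_j\rightharpoonup\Dt U$ in $L^{m+1}(\Omega_T)$. Also $f(u_j)\rightharpoonup f(U)$ and $g(\Dt u_j)\rightharpoonup\bar g$ in $L^{(m+1)/m}(\Omega_T)$.

The limit solves the equation with $\bar g$ in place of $g(\Dt U)$, and by Lemma \ref{l.test} it satisfies \eqref{eneq} with the same replacement. Since $F$ is bounded below, $E(\xi_U(T))\le\liminf E(\xi_{u_j}(T))$. Therefore
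\[
\limsup_{j\to\infty}\int_0^T(g(\Dt u_j),\Dt u_j)\,dt\le\int_0^T(\bar g,\Dt U)\,dt.
\]
As $g$ is monotone, Minty's lemma gives $\bar g=g(\Dt U)$.
\end{proof}

\section{Uniqueness}\label{s.u}
We compare an arbitrary energy solution with a strong one by a relative energy, as Struwe \cite{Struwe} did for classical solutions of the undamped equation. The velocity of our strong solution need not be bounded. Estimates \eqref{str} and \eqref{extra} make up for this.

\begin{theorem}\label{th.uniq}
Let $u$ be a solution on $[0,T]$ given by Theorem \ref{th.strong}, and let $U$ be any energy solution on $[0,T]$. Put $w=U-u$ and
\[
d(t)=\|\Dt w(t)\|^2+\|\nabla w(t)\|^2+\|w(t)\|_{L^{p+1}}^{p+1}.
\]
Then $d(t)\le C\,d(0)$ on $[0,T]$, with $C$ independent of $U$. In particular, for $\xi_0\in\E^1$ the energy solution is unique, global and strong.
\end{theorem}
\begin{proof}
In this proof constants may depend on everything except $U$. Fix $N\ge\|u\|_{L^\infty(\Omega_T)}+1$, with $N\ge N_0$ in regime (II), and use the notation \eqref{J}. On $\Sigma$ we have $|w|\ge1$ and $\frac12|w|\le|U|\le N|w|$. Outside $\Sigma$ we have $|w|\le2N$. By H\"older's inequality and the embedding $H^1_0\subset L^6$,
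\begin{equation}\label{beta}
\int_{\Sigma(t)}(1+|v|^{m+1})\,dx\le\int_\Omega(1+|v|^{m+1})w^2\,dx\le C\beta(t)d(t),\qquad\beta=1+\|v\|^{m+1}_{L^{3(m+1)/2}}.
\end{equation}
Here $v=\Dt u$, and $\beta\in L^1(0,T)$ by \eqref{str}. In the same way, $v\in L^\infty(0,T;L^3)$ gives
\begin{equation}\label{Jd}
J(t)\le Cd(t).
\end{equation}

Split $f=f_1+f_2$, where $f_1(s)=f(\max\{-N,\min\{s,N\}\})$. Then $f_1$ is globally Lipschitz and $f_2(u)=0$. Put
\[
\Phi(s)=(|s|-N)_+^{p+1}\ \text{ in regime (I)},\qquad \Phi(s)=\int_0^sf_2\ \text{ in regime (II)}.
\]
In both cases $\Phi$ is non-negative and vanishes on $[-N,N]$, and
\[
c|s|^{p+1}-C\le\Phi(s)\le C|s|^{p+1},\qquad |\Phi'(s)|+|f_2(s)|\le C|s|^p.
\]
Since $|\Sigma|\le\|w\|^2$, the quantity $Y=\frac12\|\Dt w\|^2+\frac12\|\nabla w\|^2+(\Phi(U),1)$ satisfies $cd\le Y\le Cd$.

By Corollary \ref{c.en} we may apply \eqref{enid} to $w$ and the chain rule to $\Phi(U)$. This gives
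\begin{equation}\label{rel}
Y(t)+\gamma\int_0^t(g(\Dt U)-g(v),\Dt w)\,d\tau=Y(0)-\int_0^t(f_1(U)-f_1(u),\Dt w)\,d\tau+X(t),
\end{equation}
where
\[
X(t)=\int_0^t\!\!\int_{\Sigma(\tau)}\Big(f_2(U)\,v+\big(\Phi'(U)-f_2(U)\big)\Dt U\Big)dx\,d\tau.
\]
The function $(g(\Dt U)-g(v))\Dt w$ is non-negative. By \eqref{G} and Young's inequality it is also at least $c|\Dt U|^{m+1}-C(1+|v|^{m+1})$. We use the first bound outside $\Sigma$ and the second on $\Sigma$. With the notation
\[
D(t)=\int_0^t\!\!\int_{\Sigma(\tau)}|\Dt U|^{m+1},\qquad
I(t)=\int_0^t\!\!\int_{\Sigma(\tau)}|U|^{p\frac{m+1}m},\qquad
B(t)=\int_0^t\beta(\tau)d(\tau)\,d\tau,
\]
relations \eqref{rel} and \eqref{beta} imply
\begin{equation}\label{rel2}
d(t)+D(t)\le C\big(d(0)+B(t)+|X(t)|\big).
\end{equation}

In regime (I), Young's inequality and \eqref{beta} give $|X|\le\eb D+C_\eb(I+B)$. Moreover $I\le CB$, because $p=m$.

In regime (II) we have $\Phi'=f_2$, so $|X|\le\eb I+C_\eb B$. By \eqref{extra}, \eqref{beta} and \eqref{Jd},
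\[
I(t)\le C\big(D(t)+B(t)+d(t)+d(0)\big).
\]
In either case, for small $\eb$, \eqref{rel2} becomes $d(t)\le Cd(0)+CB(t)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{cor}
In both regimes there is a dense $G_\delta$ set $\mathcal G\subset\E$, containing $\E^1$, such that every $\xi_0\in\mathcal G$ generates a unique global energy solution $U$. If $U_j$ are energy solutions on $[0,T]$ with $\xi_{U_j}(0)\to\xi_0$ in $\E$, then $\xi_{U_j}\to\xi_U$ in $L^\infty(0,T;\E)$.
\end{cor}
\begin{proof}
Let $\mathcal O_n$ be the union of all open sets $O\subset\E$ with the following property: for every $T\le n$, any two energy solutions on $[0,T]$ starting in $O$ are within distance $1/n$ in $L^\infty(0,T;\E)$. By Theorem \ref{th.uniq}, $\mathcal O_n$ contains the dense set $\E^1$. Put $\mathcal G=\bigcap_n\mathcal O_n$.

For $\xi_0\in\mathcal G$, every sequence of energy solutions whose data converge to $\xi_0$ is a Cauchy sequence in $L^\infty(0,T;\E)$. Take such a sequence of strong solutions. Their velocities are bounded in $L^{m+1}(\Omega_T)$ by Proposition \ref{p.local} and converge in $L^2(\Omega_T)$, so the limit is an energy solution. Uniqueness and continuity follow from the Cauchy property.
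\end{proof}

\section{Infinite-energy solutions}\label{s.inf}
The finite speed of propagation transfers Theorem \ref{th.strong} to the whole space, with no condition on the data at infinity.

\begin{theorem}
Assume \eqref{g}, \eqref{f}, and {\rm(I)} or {\rm(II)}. Let $\Omega=\R^3$ and $\xi_0\in H^2_{loc}\times H^1_{loc}$. There is exactly one solution of \eqref{eq} such that, for all $T>0$ and all balls $B$,
\[
\xi_u\in L^\infty\big(0,T;H^2(B)\times H^1(B)\big),\qquad\Dt u\in L^{m+1}((0,T)\times B).
\]
\end{theorem}
\begin{proof}
Let $w$ be the difference of two solutions that have this regularity in $(0,R)\times B_R(0)$ and the same data in $B_R(0)$. Both solutions are bounded there. Multiply the equation for $w$ by $2\eta\Dt w$, where $\eta=(R-t-|x|)_+$. Since $g$ is monotone and $\Dt\eta=-|\nabla\eta|$ almost everywhere,
\[
\frac d{dt}\int\eta\big(|\Dt w|^2+|\nabla w|^2+w^2\big)dx\le C\int\eta\,|w||\Dt w|\,dx.
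\]
By Gronwall's lemma, $w=0$ in the cone $|x|<R-t$. This proves uniqueness.

For existence, multiply $\xi_0$ by a function in $C_0^\infty(B_{2R}(0))$ equal to $1$ on $B_R(0)$. Apply Theorem \ref{th.strong} in $B_{2R}(0)$, recalling that $\gamma_0$ does not depend on the domain. The solutions obtained for $R<R'$ agree in the cone $|x|<R-t$, so together they define a solution on $[0,\infty)\times\R^3$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l.test}]
The space $C_0^\infty(\Omega)$ is dense in $Z=H^1_0\cap L^q$, and $\Dt^2w\in L^{q/(q-1)}(0,T;Z^*)$. Hence $\xi_w$ is weakly continuous in $H^1_0\times L^2$, and \eqref{test} holds for $\zeta\in C^1([0,T];Z)$. By reflection and mollification in time, a general $\zeta$ is a limit of such functions in $L^q(0,T;Z)\cap H^1(0,T;L^2)$. This proves \eqref{test}.

For \eqref{enid} we use symmetric differences, as in \cite{KL}. Fix $t>0$. Let $\bar w$ equal $w$ on $[0,t]$, extended by $w(0)$ to the left and by $w(t)$ to the right. Take
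\[
\zeta(\tau)=\frac{\bar w(\tau+\eb)-\bar w(\tau-\eb)}{2\eb}
\]
in \eqref{test}. This function is a time average of $\mathbf 1_{(0,t)}\Dt w$, so it tends to $\Dt w$ in $L^q(\Omega_t)$ as $\eb\to0$. The integral of $(\Dt w,\Dt\zeta)$ vanishes by antisymmetry. After a shift of the time variable, the remaining terms on the left of \eqref{test} equal
\[
\frac1{2\eb}\int_{t-\eb}^t\langle\xi_w(\tau),\xi_w(t)\rangle\,d\tau-\frac1{2\eb}\int_0^\eb\langle\xi_w(\tau),\xi_w(0)\rangle\,d\tau,
\]
where $\langle\xi_w,\xi_z\rangle=(\nabla w,\nabla z)+(\Dt w,\Dt z)$. By weak continuity this tends to the left-hand side of \eqref{enid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.lyap}]
The multiplier $g(v)$ is not admissible in a Galerkin scheme, so we obtain \eqref{lyap} as the sum of two relations.

Let $u_n$ be the Galerkin approximations built from the first $n$ eigenfunctions of the Dirichlet Laplacian, with projected data, and let $v_n=\Dt u_n$. Multiplication by $v_n$ bounds $\xi_{u_n}$ in $L^\infty(0,T;H^1_0\times L^2)$ and $v_n$ in $L^{m+1}(\Omega_T)$. Multiplication by $-\Delta v_n$, as in \cite{LS}, gives
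\begin{equation}\label{a1}
\Big[\tfrac12\|\nabla v_n\|^2+\tfrac12\|\Delta u_n\|^2-(f(u_n),\Delta u_n)\Big]_0^t+\gamma\int_0^t\|\nabla G(v_n)\|^2d\tau=-\int_0^t(f'(u_n)v_n,\Delta u_n)\,d\tau.
\end{equation}
Since $f$ and $f'$ are bounded, Gronwall's lemma bounds $\xi_{u_n}$ in $L^\infty(0,T;\E^1)$ and $G(v_n)$ in $L^2(0,T;H^1_0)$. The equation bounds $\Dt v_n$ in $L^{(m+1)/m}(0,T;(H^2\cap H^1_0)^*)$.

By the Aubin--Lions--Simon lemma, a subsequence satisfies $\xi_{u_n}\to\xi_u$ in $C([0,T];H^1_0\times L^2)$ and almost everywhere. Hence $g(v_n)\rightharpoonup g(v)$ in $L^{(m+1)/m}(\Omega_T)$ and $G(v_n)\rightharpoonup G(v)$ in $L^2(0,T;H^1_0)$, and $u$ is a strong solution. Moreover $f'(u_n)v_n\to f'(u)v$ in $L^2(\Omega_T)$. For every $t$ we have $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in $\E^1$, with strong convergence at $t=0$. By lower semicontinuity, \eqref{a1} holds for $u$ with $\le$ in place of $=$.

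Next we multiply the identity $\Dt v+\gamma g(v)=\Delta u-f(u)$, valid almost everywhere, by $f'(u)v$. All products are integrable, because $v\in L^{m+1}(\Omega_T)\cap L^\infty(0,T;L^6)$. Using
\[
\Dt\big(\tfrac12f'(u)v^2\big)=f'(u)v\,\Dt v+\tfrac12f''(u)v^3,
\]
we find
\[
\Big[\tfrac12(f'(u),v^2)+\tfrac12\|f(u)\|^2\Big]_0^t=\int_0^t(f'(u)v,\Delta u)\,d\tau+\int_0^t\!\!\int_\Omega P(u,v)\,dx\,d\tau.
\]
Adding this to the inequality obtained from \eqref{a1} gives \eqref{lyap}.
\end{proof}

\end{document}
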